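\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[top=1.5cm, bottom=1.5cm, left=2cm, right=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\tM}{\tilde{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title{Mass lumping with a degree-independent critical time step for isogeometric analysis on multipatch geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Explicit time integration of isogeometric discretizations faces two obstacles: the mass matrix has a dense inverse, and outlier eigenvalues force the time step to shrink as the spline degree $p$ grows. We remove both at once. For maximally smooth splines with uniform mesh size $h$ on a conforming multipatch domain in dimension $d\le 3$, we construct a symmetric positive definite substitute for the mass matrix whose inverse has $O((p\log p)^d)$ nonzero entries per row and whose critical time step is at least $ch$. It creates no spurious low frequencies, keeps the order $2p$ for eigenvalues with smooth eigenfunctions, and gives an energy error $O((Ch)^p)$ for smooth waves. The constants $c$ and $C$ depend on neither $p$ nor $h$. The new matrix depends on the differential operator, and we prove that it must: any discrete space and mass matrix that are this accurate both on a square and on a sheared square have a critical time step $O(h/p)$.
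\end{abstract}

\section{Introduction and background}
Smooth splines approximate most of the spectrum of an elliptic operator remarkably well \cite{cottrell}, which makes isogeometric analysis a natural candidate for structural dynamics. Explicit time integration has not benefited from this as much as was hoped. Every step requires a solve with the mass matrix $M$, and the step size is dictated by a few inaccurate eigenvalues, the \emph{outliers}, which originate at patch boundaries and grow with the degree.

The first difficulty is traditionally met by mass lumping. Voet, Sande and Buffa \cite{vsb1} showed that the row-sum technique and its banded generalizations satisfy $\tM\succeq M$ in the Loewner order, and therefore never reduce the critical time step. These matrices were observed to be only second order accurate. Higher orders have been reached with the approximate dual functions of \cite{chs}, see \cite{nguyen,hiemstra25}, at the price of a nonsymmetric system on curved patches. A recent assessment of these and other attempts is given in \cite{vs}.

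The second difficulty is well understood for separable problems. Imposing higher order boundary conditions on the splines removes the outliers \cite{hiemstra21,manni}, and penalizing these conditions damps them \cite{deng}. On curved or merely sheared patches the eigenfunctions no longer satisfy the conditions, and the results are reported to be unsatisfactory \cite{vsb2}. The alternative proposed in \cite{vsb2} is to deflate the largest eigenvalues, which applies to any geometry but needs a global eigenvalue computation. Other remedies add a penalty to the mass matrix \cite{stoter,vsb3}, whose inverse is then dense, or modify the time integrator \cite{shankar}. For discontinuous Galerkin methods, staggered grids give order-independent Courant numbers, with proofs in the periodic one-dimensional case \cite{warburton,appelo}.

The article \cite{vsb1} ends by asking for a lumped mass matrix that preserves the accurate part of the spectrum and suppresses the outliers. We answer this question for multipatch geometries and variable coefficients. We keep the standard spline space and its stiffness matrix $K$, and construct a symmetric matrix $\tM\succeq M$ with a sparse inverse such that
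\begin{equation}\label{eq:intro}
c\,(M+h^2K)\preceq\tM\preceq C\,(M+h^2K),
\end{equation}
while $\tM$ and $M$ differ by only $O((Ch)^{p+1})$ on smooth vibration modes. The left inequality gives a degree-independent time step, and the right one excludes spurious low frequencies. To our knowledge, these properties have not previously been obtained together. We also show why the existing techniques could not achieve them: the mass matrix or the space has to be adapted to the operator, or else a factor $p$ in the time step is lost.

Several ingredients are borrowed. Constructing the inverse mass matrix directly goes back at least to \cite{tkachuk}, local projections weighted by a partition of unity were used for lumping in \cite{schweitzer}, and localizing functions of an operator through the wave equation is the method of \cite{cgt}. Our lower bound on the largest eigenvalue is in the spirit of the trade-offs between accuracy and stability in \cite{kte,ptk}.

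Section \ref{se:model} describes the model problem. Section \ref{se:construction} constructs the lumped mass matrix, and its main result is Theorem \ref{th:main}. Section \ref{se:accuracy} derives the consequences for eigenvalues and for wave propagation. Section \ref{se:lower} contains the lower bounds, and Section \ref{se:conclusion} lists what remains open. The article is theoretical and no attempt is made to optimize constants.

\section{Mass lumping and outliers in explicit dynamics}\label{se:model}
Let $\Omega\subset\mathbb{R}^d$, $d\le3$, be a bounded Lipschitz domain whose closure is a finite union of patches $F_r([0,1]^d)$, with bi-Lipschitz maps $F_r$. Two distinct patches are either disjoint or meet in one common vertex, edge or face, on which their parametrizations agree up to a symmetry of the cube. Let $\Gamma_D\subset\partial\Omega$ be a nonempty union of closed patch sides. We consider
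\begin{equation}\label{eq:wave}
\rho\,\partial_{tt}u-\nabla\cdot(\kappa\nabla u)=\rho f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\Gamma_D,
\end{equation}
with natural conditions on the rest of the boundary. The density $\rho$ and the symmetric matrix $\kappa$ are measurable, bounded and uniformly positive. On $V=\{v\in H^1(\Omega):v|_{\Gamma_D}=0\}$ we use
\[
(u,v)=\int_\Omega\rho uv,\qquad a(u,v)=\int_\Omega\kappa\nabla u\cdot\nabla v,\qquad b(u,v)=(u,v)+h^2a(u,v),
\]
with norms $\|\cdot\|$, $\|\cdot\|_a$ and $\|\cdot\|_b$. The self-adjoint operator associated with $a$ is $A$, and its eigenvalues are $\lambda_1\le\lambda_2\le\cdots$. We set
\[
L=h^2A,\qquad R=(1+L)^{-1},
\]
so that $\|u\|_b=\|(1+L)^{1/2}u\|$ and $b(Ru,v)=(u,v)$. On each patch, polynomials, derivatives and boxes refer to the parametric coordinates. The seminorm $|u|_s$ is the $\ell^2$ sum of the $H^s$ seminorms of the functions $u\circ F_r$, and $\mathbb{Q}_p$ denotes the polynomials of degree at most $p$ in each variable.

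Let $p\ge1$ and $1/h\in\mathbb{N}$. The space $V_h\subset V$ consists of the continuous functions that are, on each patch, tensor product $C^{p-1}$ splines of degree $p$ on the uniform mesh of size $h$. Its basis $N_1,\dots,N_n$ is obtained by gluing the B-splines of the open knot vectors, and we identify $v\in V_h$ with its coefficient vector. The Gram matrices of $(\cdot,\cdot)$, $a$ and $b$ are $M$, $K$ and $B=M+h^2K$. If $M$ is replaced by $\tM$, the critical time step of the central difference method is
\[
\Delta t_c=2/\sqrt{\lambda_n(K,\tM)},
\]
where generalized eigenvalues are numbered in ascending order. As in \cite{vsb1}, we do not require $\tM$ to be diagonal. The scheme is fully explicit as soon as $\tM^{-1}$ is sparse.

\begin{definition}[Range]
A matrix $X\in\mathbb{R}^{n\times n}$ has \emph{range} $r$ if $X_{ij}=0$ whenever $\dist(\supp N_i,\supp N_j)>r$.
\end{definition}

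Throughout, $c$ and $C$ are positive constants that depend only on the geometry and on the bounds for $\rho$ and $\kappa$. They never depend on $p$ or $h$. A matrix of range $r$ has at most $C(p+r/h)^d$ nonzero entries per row. The range of a product is at most the sum of the ranges plus $Cph$.

We will use the classical inequalities of Markov and Nikolskii for a polynomial $q$ of degree at most $k$ on an interval of length $H$ (see e.g.\ \cite{be}):
\[
\|q^{(j)}\|_{L^\infty}\le\frac{(2k^2/H)^j}{j!}\|q\|_{L^\infty},\qquad \|q'\|_{L^2}\le\frac{Ck^2}{H}\|q\|_{L^2},\qquad\|q\|_{L^\infty}\le\frac{k+1}{\sqrt H}\|q\|_{L^2}.
\]
Moreover, these norms of $q$ grow by at most a factor $C^k$ when the interval is enlarged by a fixed ratio. Finally, we need the polynomial
\[
\eta(t)=\sum_{j=p+2}^{2p+3}\binom{2p+3}{j}t^j(1-t)^{2p+3-j},\qquad \eta'(t)=(2p+3)\binom{2p+2}{p+1}t^{p+1}(1-t)^{p+1}.
\]
It is the probability that a binomial variable with parameters $2p+3$ and $t$ exceeds $p+1$. Hence, on $[0,1]$,
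\begin{equation}\label{eq:eta}
\eta(t)+\eta(1-t)=1,\quad 0\le\eta(t)\le\min\{2t,(4t)^{p+2}\},\quad t\eta'(t)\le(p+2)\eta(t),\quad\eta'(t)\le(2p+3)(4t)^{p+1}.
\end{equation}

\section{Construction of the lumped mass matrix}\label{se:construction}
We combine three sparse operators: an approximation of the $b$-orthogonal projection onto $V_h$, a low-pass filter for $A$, and a preconditioner for $B$ that takes care of the modes removed by the filter. The main difficulty is that the condition number of the B-spline basis grows exponentially with $p$. In the estimates leading to \eqref{eq:intro}, every factor $C^p$ must therefore be compensated by an exponentially small one.

\subsection{A sparse approximation of the projection}
Let $\ell\ge6$ be a constant, to be fixed in Lemma \ref{lem:J}, and assume for the moment that $\ell ph\le1$. Choose $H$ with $1/H\in\mathbb{N}$ and $\ell ph\le H\le2\ell ph$, and divide each patch into cubic \emph{cells} of side $H$. The cells need not be aligned with the knots. Let $\mathcal{W}\subset V$ be the space of continuous functions that are, on each patch, tensor product $C^{p+1}$ splines of degree $3p+3$ on the mesh of size $H/3$. Until $\ell$ is fixed, constants do not depend on it.

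\begin{lemma}\label{lem:I}
There is a linear map $\cI\colon\mathcal{W}\to V_h$ that enlarges supports by at most $(p+1)h\le H/3$ in each parametric direction and satisfies, for $\ell\ge C$,
\[
\|w-\cI w\|_b^2\le(C/\ell)^{2p+2}\sum_{\text{cells }D}\ \min_{q\in\mathbb{Q}_p}\|w-q\|_{L^2(D)}^2 .
\]
\end{lemma}
\begin{proof}
We use the quasi-interpolant of de Boor and Fix \cite{dbf}. In one variable, the $i$th B-spline coefficient of $\cI g$ is that of the Taylor polynomial of degree $p$ of $g$ at the Greville point $\xi_i$. It equals $\sum_{j\le p}\mu_{ij}g^{(j)}(\xi_i)/j!$, where $\mu_{ij}$ is an average of products of $j$ differences between $\xi_i$ and knots of the $i$th B-spline. Thus $|\mu_{ij}|\le(ph)^j$. The operator reproduces polynomials of degree $p$, interpolates at both endpoints and commutes with the reflection of $[0,1]$.

Fix $x$, and let $\gamma$ be the maximum of $|g^{(p+1)}|$ within distance $(p+1)h$ of $x$. Subtract from $g$ its Taylor polynomial at $x$. The coefficients of the B-splines that are active at $x$ are then bounded by
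\[
\gamma\,((p+1)h)^{p+1}\sum_{j\le p}\frac1{j!\,(p+1-j)!}\le\gamma\,(2\mathrm{e}h)^{p+1}.
\]
The B-splines are nonnegative and sum to one, and the moduli of their derivatives sum to at most $2p/h$. Therefore
\begin{equation}\label{eq:dbf}
|(g-\cI g)(x)|+h|(g-\cI g)'(x)|\le(Ch)^{p+1}\gamma .
\end{equation}

On each patch let $\cI=\cI_1\cdots\cI_d$ be the tensor product. Its trace on a face is the lower-dimensional quasi-interpolant of the trace, so $\cI w\in V_h$. The statement on supports is clear. Write $\cI-1=\sum_{\sigma\ne\emptyset}\prod_{j\in\sigma}(\cI_j-1)$, where $\sigma\subset\{1,\dots,d\}$, and apply \eqref{eq:dbf} in the variables of $\sigma$. The derivative $\prod_{j\in\sigma}\partial_j^{p+1}$ annihilates $\mathbb{Q}_p$. By Markov's inequality on the mesh of size $H/3$, its value on $w$ in a cell $D$ is at most $(Cp/H)^{(p+1)|\sigma|}\|w-q\|_{L^\infty(D)}$ for any $q\in\mathbb{Q}_p$. A further derivative $h\partial_j$ with $j\notin\sigma$ costs a factor $Chp^2/H\le Cp$. Since $ph/H\le1/\ell$, Nikolskii's inequality and summation over the cells give the result.
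\end{proof}

For a vertex $\nu$ of the cells, let $\omega_\nu$ be the union of the cells containing $\nu$. It consists of one box in each patch containing $\nu$. On these boxes define
\[
\varphi_\nu(x)=\prod_{j=1}^d\vartheta(|x_j-\nu_j|/H),\qquad\vartheta(t)=\begin{cases}1&t\le1/3,\\ \eta(2-3t)&1/3\le t\le2/3,\\0&t\ge2/3,\end{cases}
\]
and set $\varphi_\nu=0$ elsewhere. These functions form a partition of unity. Let $Y_\nu$ be the space of continuous functions $y$ on $\omega_\nu$ that belong to $\mathbb{Q}_p$ on each box and for which $\varphi_\nu y$ vanishes on $\Gamma_D$. Then $\varphi_\nu y\in\mathcal{W}$, and $\cI(\varphi_\nu y)$ is supported in $\omega_\nu$. We measure local polynomial approximation by the seminorm
\[
e(u)=\Big(\sum_\nu\min_{y\in Y_\nu}\|u-y\|_{b,\omega_\nu}^2\Big)^{1/2},
\]
where the subscript $\omega_\nu$ restricts the integrals. If $\ell ph>1$, we set instead $e(u)=\min_{v\in V_h}\|u-v\|_b$. In both cases $e(u)\le C\|u\|_b$.

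\begin{lemma}\label{lem:J}
If $\ell$ is a sufficiently large constant, there is a symmetric matrix $Q$ of range $Cph$ such that the $b$-self-adjoint operator $Ju=\sum_{i,j}Q_{ij}\,b(u,N_j)N_i$ satisfies
\[
\|u-Ju\|_b\le Ce(u),\qquad\|Ju\|_b\le C\|u\|_b\qquad\forall u\in V.
\]
\end{lemma}
\begin{proof}
If $\ell ph>1$, the condition on the range is void and we take $Q=B^{-1}$. Otherwise, set
\[
[y]_\nu^2=\int\varphi_\nu\,(\rho y^2+h^2\kappa\nabla y\cdot\nabla y),\qquad y\in Y_\nu .
\]
In each box, $\varphi_\nu=1$ on a sub-box that is three times smaller. Polynomial growth gives $\|y\|_{b,\omega_\nu}\le C^p[y]_\nu$. Using the third relation in \eqref{eq:eta} for $t\ge\ell^{-1/2}$ and the fourth for $t<\ell^{-1/2}$, we also find
\[
h|\nabla\varphi_\nu|\le C\ell^{-1/2}\varphi_\nu+(C\ell^{-1/2})^{p+1}.
\]
The product rule and Lemma \ref{lem:I} then yield
\[
|b(y,\varphi_\nu y)-[y]_\nu^2|\le\epsilon[y]_\nu^2,\qquad\|\varphi_\nu y\|_b\le(1+\epsilon)[y]_\nu,\qquad\|\varphi_\nu y-\cI(\varphi_\nu y)\|_b\le(C/\ell)^{p+1}\|y\|_{b,\omega_\nu},
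\]
with $\epsilon=C\ell^{-1/2}+C^p(C\ell^{-1/2})^{p+1}$. We can therefore fix $\ell$, independently of $p$, such that
\begin{equation}\label{eq:coercive}
b(y,\cI(\varphi_\nu y))\ge\tfrac12[y]_\nu^2,\qquad\|\cI(\varphi_\nu y)\|_b\le2[y]_\nu\qquad\forall y\in Y_\nu .
\end{equation}

Given $u\in V$, there is thus a unique $z_\nu\in Y_\nu$ with $b(u-z_\nu,\cI(\varphi_\nu y))=0$ for all $y\in Y_\nu$. Define $J_1u=\sum_\nu\cI(\varphi_\nu z_\nu)$. This operator has the form $\sum_{i,j}(Q_1)_{ij}b(u,N_j)N_i$ with $Q_1$ of range $CH$. Let $y_\nu$ attain the minima in $e(u)$ and put $w=\sum_\nu\varphi_\nu y_\nu$. Then
\[
u-J_1u=\sum_\nu\varphi_\nu(u-y_\nu)+(w-\cI w)+\sum_\nu\cI(\varphi_\nu(y_\nu-z_\nu)).
\]
Each cell lies in $2^d$ sets $\omega_\nu$ and $h|\nabla\varphi_\nu|\le C$, so the first sum has norm at most $Ce(u)$. On a cell with a vertex $\nu_0$ we have $w-y_{\nu_0}=\sum_\nu\varphi_\nu(y_\nu-u)+(u-y_{\nu_0})$, so Lemma \ref{lem:I} gives the same bound for the second term. It also holds for the third, because \eqref{eq:coercive} implies $[y_\nu-z_\nu]_\nu\le4\|u-y_\nu\|_{b,\omega_\nu}$. Hence $\|u-J_1u\|_b\le Ce(u)$, and $J_1$ is bounded.

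Finally, let $J_1^\dagger$ be the $b$-adjoint of $J_1$ and define $1-J=(1-J_1^\dagger)(1-J_1)$. This operator inherits both bounds and corresponds to $Q=Q_1+Q_1^T-Q_1^TBQ_1$.
\end{proof}

From now on $\ell$ is fixed. Although $H$ is of order $ph$, the approximation takes place at the scale $h$.

\begin{lemma}\label{lem:approx}
For $1\le s\le p+1$ and $u\in V$ with $|u|_s<\infty$, we have $e(u)\le C^ph^s|u|_s$.
\end{lemma}
\begin{proof}
For $s=1$, take for $y$ the mean of $u$ on $\omega_\nu$, or $y=0$ if $\nu\in\Gamma_D$. The Poincar\'e--Friedrichs inequality gives $e(u)\le C(H+h)|u|_1$.

For $s\ge2$, the function $u$ is continuous. On each box $D$ of $\omega_\nu$, let $y\in\mathbb{Q}_p$ interpolate $u$ on the equispaced tensor grid that includes the corners. These interpolants match across patches, so $y\in Y_\nu$. Let $q$ be the Taylor polynomial of $u$ of total degree $s-1$, averaged over all centers $z\in D$. Then $u(x)-q(x)$ is the average over $z$ of
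\[
s\sum_{|\alpha|=s}\frac{(x-z)^\alpha}{\alpha!}\int_0^1t^{s-1}\partial^\alpha u(x+t(z-x))\,dt .
\]
The average of $|\partial^\alpha u(x+t(z-x))|$ is at most $(tH)^{-d/2}|u|_{s,D}$, and $s>d/2$. Therefore
\[
H^{d/2}\|u-q\|_{L^\infty(D)}\le\frac{(CH)^s}{s!}|u|_{s,D},\qquad\|\nabla(u-q)\|_{L^2(D)}\le\frac{(CH)^{s-1}}{(s-1)!}|u|_{s,D}.
\]
The second bound is the first one applied to $\nabla u$ if $s\ge3$, and is Poincar\'e's inequality if $s=2$. The polynomial $y-q$ interpolates $u-q$, with Lebesgue constant at most $2^{dp}$, and its gradient is controlled by Markov's inequality. We conclude using $H\le Cph$ and $p^j/j!\le\mathrm{e}^p$.

If $\ell ph>1$, the same argument applies with whole patches as boxes and $H=1\le\ell ph$, taking $y=0$ for $s=1$.
\end{proof}

\subsection{A local low-pass filter}
For $x\ge0$ define
\[
\Phi(x)=\eta\Big(\frac{\sin^2\sqrt x}{x}\Big),\qquad\Psi(x)=(1+x)\Phi(x).
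\]
Since $1-x\le x^{-1}\sin^2\sqrt x\le2/(1+x)$, the relations \eqref{eq:eta} give
\begin{equation}\label{eq:filter}
0\le\Psi(x)\le4,\qquad0\le1-\Phi(x)\le\min\{1,(4x)^{p+2}\}.
\end{equation}
Solutions of \eqref{eq:wave} propagate at finite speed, also for measurable coefficients: $\cos(t\sqrt A)$ enlarges supports by at most $C|t|$; see e.g.\ \cite{sikora}. If $\xi\mapsto\psi(\xi^2)$ is entire of exponential type $r$ and square integrable on $\mathbb{R}$, the Paley--Wiener theorem expresses $\psi(L)$ as a superposition of the operators $\cos(th\sqrt A)$ with $|t|\le r$. Hence $\psi(L)$ enlarges supports by at most $Crh$. This applies to $\Phi$ with $r=4p+6$. As $A$ is local, the symmetric matrix
\[
Z_{ij}=b(\Psi(L)N_j,N_i)
\]
has range $Cph$. By \eqref{eq:filter}, $0\preceq Z\preceq4B$.

We measure how well a function $u\in V$ is resolved by
\[
\delta(u)=e(u)+e(Ru)+\|u-\Phi(L)u\|_b .
\]
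For $u\in D(A^{(p+1)/2})$ we also set
\[
\tn{u}=\|A^{(p+1)/2}u\|+\sum_{j<m}|A^ju|_{p+1-2j},\qquad m=\lfloor p/2\rfloor+1 .
\]
This quantity is finite, for instance, for every eigenfunction that is patchwise in $H^{p+1}$.

\begin{lemma}\label{lem:filter}
The operator $T=J\Psi(L)JR$ acts on $V_h$ as the matrix $XM$, where $X=QZQ$ is symmetric, has range $Cph$ and satisfies $0\preceq X\preceq CB^{-1}$. Moreover,
\begin{align}
\|v-Tv\|_b&\le C(\|u-v\|_b+\delta(u))&&\forall u,v\in V,\label{eq:T}\\
\delta(u)+\max_{0\le i\le2p+3}e(R^iu)&\le(Ch)^{p+1}\tn{u}&&\forall u\in D(A^{(p+1)/2}).\label{eq:delta}
\end{align}
\end{lemma}
\begin{proof}
The matrix form follows from $b(Rv,N_j)=(v,N_j)$. Since $J$ acts on $V_h$ as $QB$ and is bounded, $X\preceq4QBQ\preceq CB^{-1}$. The identity
\begin{equation}\label{eq:split}
u-Tu=(u-Ju)+J(1-\Phi(L))u+J\Psi(L)(1-J)Ru
\end{equation}
gives $\|u-Tu\|_b\le C\delta(u)$. As $T$ is bounded in $\|\cdot\|_b$, we obtain \eqref{eq:T}.

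By \eqref{eq:filter}, $\sqrt{1+x}\,(1-\Phi(x))\le C^px^{(p+1)/2}$, which bounds the last term of $\delta(u)$. For $i\le2p+3$, Taylor's formula gives $(1+x)^{-i}=\sum_{j<m}c_jx^j+r(x)$ with $|c_j|\le C^p$ and $|r(x)|\le C^p\min\{x^m,x^{m-1}\}$. Since $m-\frac12\le\frac{p+1}2\le m$, we have $\sqrt{1+x}\,|r(x)|\le C^px^{(p+1)/2}$. Consequently,
\[
e(R^iu)\le C^p\sum_{j<m}h^{2j}e(A^ju)+C^ph^{p+1}\|A^{(p+1)/2}u\|,
\]
and Lemma \ref{lem:approx} with $s=p+1-2j$ completes the proof.
\end{proof}

\subsection{A sparse preconditioner}
The matrix $X$ may be singular or nearly so. Using it as an inverse mass matrix would send the unresolved modes to the bottom of the spectrum. To prevent this we need a sparse matrix that is spectrally equivalent to $B^{-1}$, uniformly in $p$.

We first consider cardinal splines, that is, square integrable $C^{p-1}$ splines of degree $p$ on $\mathbb{R}$ with integer knots. Up to a translation, they are spanned by the integer shifts of the centered B-spline $N$. Its Fourier transform is $\beta(\xi)=\sinc^{p+1}(\xi/2)$, where $\sinc x=\sin x/x$. For $|\theta|\le\pi$ and $k\neq0$ we have $|\beta(\theta+2\pi k)|=\beta(\theta)|\theta/(\theta+2\pi k)|^{p+1}$, so
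\begin{equation}\label{eq:symbol}
\beta(\theta)^2\le\sum_{k\in\mathbb{Z}}(1+(\theta+2\pi k)^2)\,\beta(\theta+2\pi k)^2\le C\beta(\theta)^2 .
\end{equation}
In particular, $\|s'\|_{L^2}\le C\|s\|_{L^2}$ for every cardinal spline $s$.

\begin{lemma}\label{lem:proj}
There is a projector $\Pi$ from $L^2(\mathbb{R})$ onto the cardinal splines with $\|\Pi\|\le C$ such that $(\Pi g)(x)$ depends only on the values of $g$ within distance $\ell_p=Cp\log(p+1)$ of $x$.
\end{lemma}
\begin{proof}
B-splines of order $p+1$ have dual functionals that live on their supports and have $L^2$ norm at most $(2p+3)9^p|\supp N|^{-1/2}$ \cite[Theorem 4.41]{schumaker}. They define a local projector $\Pi_c$ of norm at most $C_0^p$. It suffices to find a local operator $\Pi_0$, with values in the splines, such that $\|\Pi_0\|\le C$ and $\|s-\Pi_0s\|_{L^2}\le2C_0^{-p}\|s\|_{L^2}$ for all splines $s$. Then $\Pi=\Pi_0+(1-\Pi_0)\Pi_c$ has the required properties.

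We take $\Pi_0g=\sum_j\langle g,\lambda(\cdot-j)\rangle N(\cdot-j)$ with $\lambda$ real and even. By Plancherel's theorem and \eqref{eq:symbol}, it is enough to ensure that for $|\theta|\le\pi$
\begin{equation}\label{eq:goal}
\beta(\theta)\sum_k|\hat\lambda(\theta+2\pi k)|\le C,\qquad\Big|1-\sum_k(\beta\hat\lambda)(\theta+2\pi k)\Big|\le2C_0^{-p}.
\end{equation}

As a function of $t=\cos(\xi/2)$, the quantity $1/\sinc(\xi/2)=\arccos(t)/\sqrt{1-t^2}$ is analytic in a complex neighborhood of $[-\frac12,1]$. Bernstein's theorem on the approximation of analytic functions, applied to its $(p+1)$th power, gives a polynomial $\zeta$ in $\cos(\xi/2)$ of degree at most $Cp$ with $|\beta\zeta-1|\le C_0^{-p}$ for $|\xi|\le\pi+1$. By polynomial growth, $|\zeta|\le C_1^p$ on $\mathbb{R}$.

Next, following Ingham \cite{ingham}, let $\varrho$ be the probability density proportional to $\prod_{j=1}^q\sinc^2(3q\xi/j)$, where $q\ge p+1$. The product exceeds $\frac12$ for $|\xi|\le c/q$, so the normalizing factor is at most $Cq$. For $|\xi|\le1$, each factor with $j\le q|\xi|$ is at most $\mathrm{e}^{-2}$. For $|\xi|\ge1$, every factor is at most $(3\xi)^{-2}$. Hence
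\[
\int_t^\infty\varrho\le C\mathrm{e}^{-2qt}\qquad\text{for }0\le t\le1 .
\]
Set $\chi(\xi)=\int_{\xi-\pi}^{\xi+\pi}\varrho$ and $\hat\lambda=\zeta\chi$. The values of $\chi$ at the points $\theta+2\pi k$ sum to one, and the points outside $[-\pi-1,\pi+1]$ contribute at most $C\mathrm{e}^{-2q}$. Choosing $q=\lceil C_2p\rceil$ with $C_2$ large gives the second bound in \eqref{eq:goal}.

For the first bound, the point $\theta$ and the points outside $[-\pi-1,\pi+1]$ contribute at most a constant. At most one point $\xi$ remains, with $|\xi|=\pi+t$, $|\theta|=\pi-t$ and $0\le t\le1$. It contributes at most
\[
2\,\frac{\beta(\theta)}{\beta(\xi)}\,\chi(\xi)\le C\Big(\frac{\pi+t}{\pi-t}\Big)^{p+1}\mathrm{e}^{-2qt}\le C .
\]
Finally, $\hat\lambda$ has exponential type at most $Cp+6q\sum_{j\le q}1/j$, so $\lambda$ is supported in an interval of length $Cp\log(p+1)$.
\end{proof}

\begin{lemma}\label{lem:S}
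There is a symmetric matrix $S$ of range $Cp\log(p+1)h$ with $cB^{-1}\preceq S\preceq B^{-1}$.
\end{lemma}
\begin{proof}
We may assume $\ell_p\ge1$. Let $k=\lfloor1/(8\ell_ph)\rfloor$. If $k<2$, we take $S=B^{-1}$. Otherwise, rescale $[0,1]$ to $[0,1/h]$ and put $w=1/(kh)\in[8\ell_p,16\ell_p]$. After averaging $\Pi$ with its mirror image, we may assume that it commutes with the reflection of this interval.

For a spline $s$ on $[0,1/h]$ and $0<j<k$, define $\mathcal{C}_js=\Pi(\mathbf{1}_{[(j-1/2)w,(j+1/2)w]}s)$. Since $s$ extends to a cardinal spline, $s-\sum_{0<j<k}\mathcal{C}_js$ vanishes on $[w/2+\ell_p,1/h-w/2-\ell_p]$. It is therefore the sum of two splines with disjoint supports, $\mathcal{C}_0s$ on the left and $\mathcal{C}_ks$ on the right. Each $\mathcal{C}_js$ is supported within distance $w$ of $jw$, and at an endpoint only $\mathcal{C}_0s$ or $\mathcal{C}_ks$ can be nonzero. Lemma \ref{lem:proj} and \eqref{eq:symbol} give
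\[
\sum_{j=0}^k\|\mathcal{C}_js\|_{L^2}^2\le C\|s\|_{L^2}^2,\qquad\sum_{j=0}^k\|(\mathcal{C}_js)'\|_{L^2}^2\le C(\|s\|_{L^2}^2+\|s'\|_{L^2}^2).
\]

Now apply the tensor products of the $\mathcal{C}_j$ on every patch, and group the pieces according to the vertices $\nu$ of the mesh of size $wh$. On a face, the trace of the piece at $\nu$ vanishes if $\nu$ is not in that face, and otherwise depends only on the trace of the function. The pieces therefore match across patches. Every $v\in V_h$ is thus a sum $\sum_\nu v_\nu$ with $\sum_\nu\|v_\nu\|_b^2\le C\|v\|_b^2$, where $v_\nu$ belongs to the space $V_\nu$ of functions in $V_h$ supported in the coarse cells around $\nu$.

Let $P_\nu$ be the $b$-orthogonal projection onto $V_\nu$, and define the additive Schwarz matrix $S$ by $SB=2^{-d}\sum_\nu P_\nu$. Since $V_\nu$ is spanned by the basis functions it contains, $S$ has the stated range. Each coarse cell has $2^d$ vertices, so $\sum_\nu\|P_\nu v\|_b^2\le2^d\|v\|_b^2$. Conversely, $\|v\|_b^2=\sum_\nu b(P_\nu v,v_\nu)\le C(\sum_\nu\|P_\nu v\|_b^2)^{1/2}\|v\|_b$.
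\end{proof}

\subsection{The lumped mass matrix}
It remains to combine $X$ and $S$ while enforcing $\tM\succeq M$. This step is purely algebraic. For $\gamma\ge1$ define
\[
W(t)=\Big[(1-s)\Big(1-\frac{s}{(\gamma+1)^2}\Big)^{k}\Big]^2,\qquad s=(t-1)^2,\quad k=\lceil(\gamma+1)^2\rceil .
\]
Then $W(0)=0$, and $1-W$ has a double zero at $1$. Moreover $0\le W\le1$ on $[-\gamma,\gamma]$, because the bracket has modulus at most $s\mathrm{e}^{-s}$ when $1\le s\le(\gamma+1)^2$.

\begin{lemma}\label{lem:algebra}
Let $0\prec M\preceq B$, and let $X$ and $S$ be symmetric with $-\gamma B^{-1}\preceq X\preceq\gamma B^{-1}$ and $\gamma^{-1}B^{-1}\preceq S\preceq B^{-1}$. Set $T=XM$ and $\Theta=W(T)$, and define $G$ by
\begin{equation}\label{eq:G}
GM=\Theta+(I-\Theta)SM(I-\Theta).
\end{equation}
Then $G$ is symmetric positive definite. With constants depending only on $\gamma$, the matrices $\tM=G^{-1}$ and $E=\tM-M$ satisfy
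\begin{enumerate}[noitemsep]
\item $E\succeq0$ and $cB\preceq\tM\preceq CB$,
\item $E=\tM\,\Xi\,(I-T)$, where $\Xi$ is a polynomial in $T$ and $SM$ with $\|\Xi\|_B\le C$,
\item $v^TEv\le C\|v-Tv\|_B^2$ for all $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\langle v,w\rangle=v^TMw$ and $\|v\|_*=\|Mv\|_{B^{-1}}$. Then $\|v\|_*\le\|v\|_M\le\|v\|_B$ and $\langle v,w\rangle\le\|v\|_B\|w\|_*$. By assumption, $\|Tv\|_B\le\gamma\|v\|_*$ and $\|SMv\|_B\le\|v\|_*$. Hence $T$ is bounded by $\gamma$ in all three norms. Both $T$ and $SM$ are self-adjoint for $\langle\cdot,\cdot\rangle$, so $G$ is symmetric and the spectrum of $\Theta$ lies in $[0,1]$. Since $W(0)=0$, we also have $\|\Theta v\|_B\le C\|v\|_*$. We now prove the three properties.
\begin{enumerate}
\item By \eqref{eq:G},
\[
\langle\Theta v,v\rangle+\gamma^{-1}\|v-\Theta v\|_*^2\le(Mv)^TG(Mv)\le\langle\Theta v,v\rangle+\|v-\Theta v\|_*^2 .
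\]
The right side is at most $C\|v\|_*^2$. It is also at most $\langle\Theta v,v\rangle+\langle v-\Theta v,v\rangle=\|v\|_M^2$. The left side is at least $c\|v\|_*^2$, because $\langle\Theta v,v\rangle\ge\|\Theta v\|_M^2\ge\|\Theta v\|_*^2$. Thus $cB^{-1}\preceq G\preceq CB^{-1}$ and $G\preceq M^{-1}$.
\item We have $E=\tM(I-GM)$ and $I-GM=(I-(I-\Theta)SM)(I-\Theta)$. Moreover $I-\Theta=W_1(T)(I-T)^2$ for a polynomial $W_1$.
\item Put $w=(I-GM)v=\Xi(I-T)v$. From $Ev=\tM w$ and $v=GMv+w$ we get $v^TEv=\langle v,w\rangle+w^T\tM w$. The last term is at most $C\|v-Tv\|_B^2$, and $\langle v,w\rangle\le\langle(I-\Theta)v,v\rangle\le C\|v-Tv\|_M^2$.\qedhere
\end{enumerate}
\end{proof}

We can now state the main result. We write $|v|_E=(v^T(\tM-M)v)^{1/2}$.

\begin{theorem}\label{th:main}
For every degree $p\ge1$ and every mesh size $h$, there is a symmetric positive definite matrix $\tM$ with the following properties:
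\begin{enumerate}[noitemsep]
\item $\tM\succeq M$ and $c(M+h^2K)\preceq\tM\preceq C(M+h^2K)$.
\item $\tM^{-1}$ has range $Cp\log(p+1)h$, and hence at most $C(p\log(p+1))^d$ nonzero entries per row.
\item For all $u\in V$ and $v\in V_h$,
\[
|v|_E\le C(\|u-v\|_b+\delta(u)).
\]
In particular, if $u\in D(A^{(p+1)/2})$, then $v=Ju$ satisfies $\|u-v\|_b+|v|_E\le(Ch)^{p+1}\tn{u}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:algebra} to the matrices of Lemmas \ref{lem:filter} and \ref{lem:S}, for which $\gamma$ is independent of $p$ and $h$. This gives the first property. Since $W(0)=0$, we can write $\Theta=YM$, where $Y$ is a symmetric polynomial of bounded degree in $X$ and $M$. Hence
\[
\tM^{-1}=Y+(I-YM)S(I-MY)
\]
has the stated range. The third property follows from Lemma \ref{lem:algebra}, \eqref{eq:T}, \eqref{eq:delta} and Lemma \ref{lem:J}.
\end{proof}

\begin{remark}
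The entries of $Z$ are defined by local wave problems of diameter and duration $O(ph)$, but they need not be computed exactly. If $Z$ is replaced by a symmetric matrix $\hat Z$ of the same range with $-\epsilon B\preceq\hat Z-Z\preceq\epsilon B$ and $\epsilon\le1$, then Lemma \ref{lem:algebra} still applies. Theorem \ref{th:main} then holds with $\delta(u)+\epsilon\|u\|_b$ in place of $\delta(u)$.
\end{remark}

At the price of a wider stencil, the continuous operator can be avoided altogether.

\begin{corollary}\label{cor:algebraic}
There is a matrix $\tM$, whose inverse is a polynomial in $M$, $K$, $Q$ and $S$, that satisfies Theorem \ref{th:main} with the range replaced by $Cp^2h$ and $\delta(u)$ replaced by $(Ch)^{p+1}\tn{u}$.
\end{corollary}
\begin{proof}
Let $J_+=W(J)$, with $\gamma\geq 1$ a constant bounding $J$. Then $J_+$ is a $b$-contraction with $\|u-J_+u\|_b\le Ce(u)$. It corresponds to a symmetric matrix $Q_+$ of range $Cph$ with $0\preceq Q_+\preceq B^{-1}$. Let $T=\eta(J_+R)$. On $V_h$, the operator $J_+R$ acts as $Q_+M$, whose spectrum lies in $[0,1]$. By \eqref{eq:eta}, $T$ acts as $XM$ with $0\preceq X\preceq2B^{-1}$, and $X$ has range $Cp^2h$. Thus Lemma \ref{lem:algebra} applies.

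The moduli of the coefficients of $\eta$ sum to at most $C^p$, and
\[
(J_+R)^j-R^j=\sum_{i=1}^j(J_+R)^{j-i}(J_+-1)R^i .
\]
Hence \eqref{eq:delta} gives $\|Tu-\eta(R)u\|_b\le(Ch)^{p+1}\tn{u}$. The same bound holds for $u-\eta(R)u$, because $1-\eta(1/(1+x))\le\min\{1,(4x)^{p+2}\}$. Since $T$ is bounded by $C^p$, it also holds for $Ju-TJu$, and therefore for $|Ju|_E$. Finally, $|v|_E\le|Ju|_E+C\|v-Ju\|_b$ because $E\preceq CB$.
\end{proof}

\section{Stability and accuracy}\label{se:accuracy}
In this section, $\tM$ is the matrix of Theorem \ref{th:main}.

\subsection{Eigenvalues}
\begin{theorem}\label{th:eig}
For $1\le k\le n$,
\begin{equation}\label{eq:spectrum}
c\,\frac{\lambda_k(K,M)}{1+h^2\lambda_k(K,M)}\le\lambda_k(K,\tM)\le\min\{\lambda_k(K,M),\,Ch^{-2}\}.
\end{equation}
In particular, $\Delta t_c\ge ch$. Moreover, there is a constant $C_*$ such that, if $C_*h^2\lambda_k\le1$, then
\begin{equation}\label{eq:eigerr}
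-C\epsilon_k^2\le\frac{\lambda_k(K,\tM)-\lambda_k}{\lambda_k}\le\frac{\lambda_k(K,M)-\lambda_k}{\lambda_k}.
\end{equation}
Here $\epsilon_k=\max\{\delta(u):u\in U_k,\ \|u\|=1\}$, and $U_k$ is spanned by the eigenfunctions of $A$ with eigenvalues at most $C_*\lambda_k$.
\end{theorem}
\begin{proof}
The bounds \eqref{eq:spectrum} and the upper bound in \eqref{eq:eigerr} follow from the first property of Theorem \ref{th:main} and the Courant--Fischer theorem.

Let $v\in V_h$ be orthogonal to the first $k-1$ eigenfunctions of $A$. Write $v=v'+v''$ with $v'\in U_k$ and $v''\perp U_k$. The third property, with $u=v'$, gives
\[
v^T\tM v=\|v'\|^2+\|v''\|^2+|v|_E^2\le(1+C\epsilon_k^2)\|v'\|^2+C_1\|v''\|_b^2,
\]
where $C_1\ge1$ does not depend on $C_*$. We have $\lambda_k\|v'\|^2\le\|v'\|_a^2$ and
\[
\|v''\|_b^2\le\Big(\frac1{C_*\lambda_k}+h^2\Big)\|v''\|_a^2\le\frac{2}{C_*\lambda_k}\|v''\|_a^2 .
\]
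With $C_*=2C_1$ we obtain $\lambda_kv^T\tM v\le(1+C\epsilon_k^2)\,v^TKv$ on a subspace of codimension at most $k-1$. Hence $\lambda_k(K,\tM)\ge\lambda_k/(1+C\epsilon_k^2)$.
\end{proof}

If the functions in $U_k$ are patchwise in $H^{p+1}$, then $\epsilon_k^2=O((Ch)^{2p+2})$ by \eqref{eq:delta}. The lumped eigenvalues then converge at least at the rate $2p$ of the consistent ones. The theorem itself needs no regularity. Indeed, by \eqref{eq:filter}, $\epsilon_k$ is bounded by a constant times the sum of $(4C_*h^2\lambda_k)^{p+2}$ and the largest value of $e(u)$ on the unit sphere of $U_k$.

\subsection{Wave propagation}
A general load produces solutions that are smooth but do not lie in the domains of the powers of $A$. A local correction of the load vector compensates for this. With $m=\lfloor p/2\rfloor+1$ as before, set
\[
\Phi_j(x)=\frac{1-\Phi(x)}{x^j},\qquad f_j=(-h^2\partial_{tt})^jh^2\ddot f,\qquad g=\sum_{j<m}\big[J\Phi_{j+1}(L)-(-1)^j(J\Phi(L)-T)\big]f_j\in V_h .
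\]
For $1\le j\le m$, the function $\Phi_j(\xi^2)$ is entire of type $4p+6$ and square integrable. Each coefficient of $g$ thus depends only on the values of $f$ within distance $Cph$, and $g=0$ for free vibrations. With $\mathbf{f}_i=(f,N_i)$ and $\Xi$ from Lemma \ref{lem:algebra}, we consider the explicit system
\begin{equation}\label{eq:scheme}
\ddot u_h=\tM^{-1}(\mathbf{f}-Ku_h)+\Xi g,\qquad u_h(0)=Pu(0),\quad\dot u_h(0)=P\dot u(0),
\end{equation}
where $P$ is the $a$-orthogonal projection onto $V_h$.

\begin{theorem}\label{th:wave}
Let $u$ solve \eqref{eq:wave}. Assume that, in time, $u$ is of class $C^{2m}$ with values in $V$ and $C^{2m+2}$ with values in $L^2$, and that $f$ is of class $C^{2m}$ with values in $L^2$. Then
\[
\|\dot u_h(t)-P\dot u(t)\|+\|u_h(t)-Pu(t)\|_a\le C\int_0^t\Big(\|\ddot u-P\ddot u\|_b+(Ch)^{p+1}\mathcal{N}(u)\Big)\,dt',
\]
where $\mathcal{N}(u)=\|\partial_t^{2m+2}u\|+\sum_{j<m}|\partial_t^{2j+2}u|_{p+1-2j}$.
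\end{theorem}
\begin{proof}
Let $v_j=(-h^2\partial_{tt})^j\ddot u$. Differentiating \eqref{eq:wave} gives $Lv_j=v_{j+1}+f_j$ for $j<m$. Using $\Phi_j(L)=\Phi_{j+1}(L)L$ and $R=1-RL$ repeatedly, we find
\[
(1-\Phi(L))v_0=\sum_{j<m}\Phi_{j+1}(L)f_j+\Phi_m(L)v_m,\qquad Rv_0=\sum_{j<m}(-1)^j(v_j-Rf_j)+(-1)^mRv_m .
\]
Insert these identities in \eqref{eq:split} with $u=v_0$. Since $J\Psi(L)(1-J)R=J\Phi(L)-T$, the terms containing the $f_j$ add up to $g$. By \eqref{eq:filter}, $\sqrt{1+x}\,\Phi_m(x)\le C^p$. Lemmas \ref{lem:J} and \ref{lem:approx} and $2m\ge p+1$ then yield
\begin{equation}\label{eq:load}
\|(1-T)\ddot u-g\|_b\le C\sum_{j<m}e(v_j)+C^p\|v_m\|\le(Ch)^{p+1}\mathcal{N}(u).
\end{equation}

Let $z=u_h-Pu$. By \eqref{eq:scheme} and the second property of Lemma \ref{lem:algebra},
\[
\tM\ddot z+Kz=\big((\ddot u-P\ddot u,N_i)\big)_i+\tM\,\Xi\,\big(g-(1-T)P\ddot u\big).
\]
Since $M\preceq\tM\preceq CB$, the $\tM^{-1}$-norm of the right side is at most $C\|\ddot u-P\ddot u\|_b+C\|(1-T)\ddot u-g\|_b$. Testing with $\dot z$ bounds the derivative of $(\dot z^T\tM\dot z+z^TKz)^{1/2}$ by the same quantity. We conclude by integrating in time and using \eqref{eq:load}.
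\end{proof}

By Lemmas \ref{lem:J} and \ref{lem:approx}, $\|w-Pw\|_b\le C\|w-Pw\|_a\le(Ch)^p|w|_{p+1}$. The energy error for patchwise smooth solutions is therefore $O((Ch)^p)$. The $L^2$ error has order $p+1$ whenever that of the projection $P$ does.

\section{Lower bounds}\label{se:lower}
\subsection{The lumping must depend on the operator}
The lumped matrices of \cite{vsb1,vsb2} are computed from $M$ alone, and the outlier-free spaces of \cite{hiemstra21,manni} from the knots alone. We now show that no construction of this kind can replace Theorem \ref{th:main}. Let $\Omega=(0,1)^2$, $\Gamma_D=\partial\Omega$, $\rho=1$ and
\[
A_\alpha=-(\partial_x+\alpha\partial_y)^2-\partial_y^2 .
\]
This is the Laplacian on a parallelogram, pulled back to the square by a shear. The spline space and the mass matrix do not depend on $\alpha$.

\begin{theorem}\label{th:barrier}
For every $\alpha\in(0,1]$ there is $c_\alpha>0$ with the following property. Let $p\ge1$ and $0<\tau\le c_\alpha/p$. Let $U\subset H_0^1(\Omega)$ be any finite dimensional space, with any inner product $(\cdot,\cdot)_\sim$. Assume that, for both $A=A_0$ and $A=A_\alpha$, every $u\in D(A^{(p+1)/2})\cap H^{p+1}(\Omega)$ has an approximation $v\in U$ with
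\begin{equation}\label{eq:consistent}
\|u-v\|+\tau\|\nabla(u-v)\|+\max_{0\ne w\in U}\frac{|(v,w)_\sim-(v,w)|}{\|w\|_\sim}\le\tau^{p+1}|u|_{p+1}.
\end{equation}
Then
\[
\max_{0\ne v\in U}\frac{\|\nabla v\|^2}{\|v\|_\sim^2}\ge c_\alpha\frac{p^2}{\tau^2}.
\]
\end{theorem}
\begin{proof}
We construct a steep boundary layer as the difference of two functions, each compatible with one of the operators. Let $r=p+1$, and let $k$ be the polynomial of degree $2r-2$ with $k(\sin^2\phi)=(\sin(r\phi)/(r\sin\phi))^4$. Then $k(0)=1$ and $0\le k(t)\le\min\{1,(r^2t)^{-2}\}$ on $[0,1]$, while $|k|\le C^r$ on $[-1,1]$. Put $\psi(t)=(1-t^2)_+^{r+1}$ and $\chi=k\psi$. For $\gamma\in\{0,\alpha\}$ define
\[
U_\gamma(t,s)=\chi(t)\psi(s-2\gamma t)-\chi(-t)\psi(s).
\]
This function is of class $C^r$ and is supported in $[-1,1]\times[-3,3]$. By Markov's inequality, the derivatives of $\chi$ and $\psi$ of order $j\le r$ are bounded by $C^r(Cr^2)^j/j!\le C^rr^j$. Hence $|U_\gamma|_r\le(Cr)^r$.

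The function $U_\gamma$ is odd under the reflection $(t,s)\mapsto(-t,s-2\gamma t)$, which commutes with $A_\gamma$ and fixes the line $t=0$. Thus $A_\gamma^jU_\gamma$ vanishes on that line for $2j\le r$. For $H\le1/8$, it follows that $u_\gamma(x,y)=U_\gamma(x/H,(y-\frac12)/H)$ belongs to $D(A_\gamma^{r/2})$.

On the half plane $t>0$, consider $\Delta=U_\alpha-U_0=\chi(t)(\psi(s-2\alpha t)-\psi(s))$. Let $\mu=\alpha\|\psi'\|_{L^2}$, so that $\mu\ge\alpha$. Then
\[
\|\Delta\|^2\le4\mu^2\int_0^1t^2k(t)^2\,dt\le C\mu^2r^{-6}.
\]
Markov's inequalities give $|\chi'|\le Cr^2$ on $[0,1]$ and $\|\psi''\|_{L^2}\le Cr^2\|\psi'\|_{L^2}$. For $t_0=cr^{-2}$ with $c$ small, we deduce that $\chi(t_0)\ge\frac12$ and $\|\Delta(t_0,\cdot)\|_{L^2}\ge\mu t_0/2$. Since $\Delta(0,\cdot)=0$, the Cauchy--Schwarz inequality in $t$ gives $\|\nabla\Delta\|\ge c\mu/r$.

Take $H=\Lambda r\tau$, with $\Lambda$ to be chosen. By scaling, the right side of \eqref{eq:consistent} for $u_\gamma$ is at most $H\epsilon$, where $\epsilon=(C/\Lambda)^r$. Let $v$ be the difference of the approximations of $u_\alpha$ and $u_0$. Then $\|v\|_\sim^2\le\|v\|^2+2H\epsilon\|v\|_\sim$, and consequently
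\[
\|v\|_\sim\le\|v\|+2H\epsilon\le H(C\mu r^{-3}+4\epsilon),\qquad\|\nabla v\|\ge c\mu/r-2\Lambda r\epsilon .
\]
We can choose $\Lambda$, depending only on $\alpha$, such that $\epsilon\le\alpha r^{-3}$ and $4\Lambda r^2\epsilon\le c\alpha$ for all $r\ge2$. Then $\|\nabla v\|/\|v\|_\sim\ge cr^2/H=cr/(\Lambda\tau)$. The condition $H\le1/8$ holds if $p\tau\le1/(16\Lambda)$.
\end{proof}

\begin{remark}
For a single operator $A_\alpha$, Theorem \ref{th:main} provides \eqref{eq:consistent} with $\tau=Ch$. Indeed, $\tn{u}\le C^p|u|_{p+1}$ for constant coefficients, and the maximum in \eqref{eq:consistent} is at most $|v|_E$. The resulting time step is of order $h$. By Theorem \ref{th:barrier}, a space and mass matrix that satisfy the same estimate for two operators have $\Delta t_c=O(h/p)$ when $ph$ is small, however slight the shear. This applies in particular to the consistent mass matrix, by Lemmas \ref{lem:J} and \ref{lem:approx}. It also shows that a spline subspace with a degree-independent inverse inequality cannot retain this accuracy on both domains, in agreement with the observations in \cite{vsb2}.
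\end{remark}

\subsection{The bandwidth}
The stencil of $\tM^{-1}$ is wider than that of $K$ by a factor $\log p$. This factor is forced by \eqref{eq:intro}.

\begin{theorem}\label{th:band}
Let $\Omega=(0,1)$, $\rho=\kappa=1$ and $\gamma\ge1$. There is $c_\gamma>0$ such that, for every $p$ and all sufficiently small $h$, any symmetric matrix $G$ with $\gamma^{-1}B^{-1}\preceq G\preceq\gamma B^{-1}$ has a bandwidth $w$ satisfying $w+1\ge c_\gamma\,p\log(p+1)$.
\end{theorem}
\begin{proof}
Let $x=(\mathrm{e}^{\mathrm{i}j\theta})_{j=1}^n$. Outside $O(p)$ rows, $B/h$ coincides with the banded Toeplitz matrix whose symbol is the sum in \eqref{eq:symbol}. For fixed $p$, it is bounded and positive definite uniformly in $h$. Hence $hx^*B^{-1}x/n$ converges to the reciprocal of this symbol as $h\to0$, uniformly in $\theta$. For small $h$, the trigonometric polynomial $g(\theta)=hx^*Gx/n$ of degree $w$ therefore agrees with $\beta(\theta)^{-2}$ on $[-\pi,\pi]$ up to a factor $C\gamma$.

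The function $-\log\sinc(\theta/2)$ is convex on $[0,\pi]$ and vanishes at $0$. It follows that
\[
g(\theta)\le C_\gamma\,g(\pi)\,\mathrm{e}^{-cp(\pi-|\theta|)},\qquad C_\gamma\ge1 .
\]
Let $q$ be the polynomial of degree $2w$ with $q(\mathrm{e}^{\mathrm{i}\theta})=\mathrm{e}^{\mathrm{i}w\theta}g(\theta)/g(\pi)$. By Bernstein's inequality, $|q'|\le2wC_\gamma$ in the unit disk. Thus $|q(-1+y)|\ge\frac12$ for $y=1/(4(w+1)C_\gamma)$.

The Poisson kernel for the point $-1+y$ is at least $cy/t^2$ at angular distance $t\in[y,1]$ from $-1$. Since $\log|q|$ is subharmonic,
\[
-\log2\le\log C_\gamma-cp\,y\log(1/y).
\]
Hence $1/y\ge c_\gamma p\log(1/y)$, which implies the result.
\end{proof}

\section{Conclusion}\label{se:conclusion}
On conforming multipatch geometries, the mass matrix of maximally smooth splines can be replaced by a symmetric matrix that has a sparse inverse, retains the full order of convergence and allows a time step proportional to $h$ for every degree. Its inverse has as many entries per row as the stiffness matrix, up to a logarithmic factor that is unavoidable in one dimension. The time step is larger by a factor of order $p$ than what an equally accurate operator-independent construction can offer.

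The results have limitations. The constants are independent of the degree but are large, and we do not claim that the construction is efficient as it stands for low degrees. The optimal range relies on local wave problems, whereas the purely algebraic version has range $O(p^2h)$. Nonuniform knots and trimmed geometries are not covered. Finally, the stiffness of a nonlinear problem changes over time. Theorem \ref{th:barrier} suggests that the lumped mass matrix would then have to change with it, and doing so cheaply is an open problem.

\end{document}
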